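\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\scA}{\mathscr A}
\newcommand{\scK}{\mathscr K}
\newcommand{\scO}{\mathscr O}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Scattering for gDNLS]{Scattering in and beyond the potential well for a generalized derivative nonlinear Schr\"odinger equation}
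\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0$ on the line with $\sigma\ge2$. Fukaya, Hayashi, and Inui showed that solutions are global in the potential well determined by a solitary wave. We prove that, below the action of the solitary wave, a solution scatters in $H^1$ if and only if it lies in this well. Both the threshold and the range of $\sigma$ are optimal. At the threshold, a solution in the well either scatters or approaches the solitary waves along a sequence of times. We also obtain global existence and scattering for large data which belong to none of the wells.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

This paper concerns the long-time behavior of large solutions to
\begin{equation}\tag{gDNLS}\label{gDNLS}
i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad u(0)=u_0\in H^1(\R).
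\end{equation}
For $\sigma\ge1$, Hayashi and Ozawa \cite{HO16} constructed a unique local solution in $C_tH^1\cap L^4_tW^{1,\infty}$, on a time interval depending only on $\|u_0\|_{H^1}$. The flow preserves
\[
M(u):=\|u\|_{L^2}^2,\qquad P(u):=\re\int_\R i\overline u\,\partial_xu\,dx,\qquad
E(u):=\frac12\|\partial_xu\|_{L^2}^2-\frac{N(u)}{2\sigma+2},
\]
where $N(u):=\re\int_\R i|u|^{2\sigma}\overline u\,\partial_xu\,dx$. Whenever
\begin{equation}\label{param}
\omega>c^2/4,\quad\text{or}\quad \omega=c^2/4\text{ and }c>0,
\end{equation}
there is a solitary wave $e^{i\omega t}\phi_{\omega,c}(x-ct)$ with
\begin{equation}\label{soliton}
\phi_{\omega,c}(x)=\Phi(x)\exp\Big(\frac{icx}2-\frac i{2\sigma+2}\int_0^x\Phi^{2\sigma}dy\Big).
\end{equation}
Here $\Phi>0$, and $\Phi^{2\sigma}$ is given in the two cases of \eqref{param} by
\[
\frac{(\sigma+1)(4\omega-c^2)}{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}
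\qquad\text{and}\qquad
\frac{2(\sigma+1)c}{\sigma^2c^2x^2+1}.
\]
Liu, Simpson, and Sulem \cite{LSS13} studied the stability of these waves. Fukaya, Hayashi, and Inui \cite{FHI17}, building on Colin and Ohta \cite{CO06}, attached to each of them a potential well in which all solutions are global (Theorem A below).

In the integrable case $\sigma=1$ no such condition is needed: see Bahouri and Perelman \cite{BP22} for data in $H^{1/2}$, and Harrop-Griffiths, Killip, Ntekoume, and Vi\c san \cite{HKNV26} for data in $L^2$. Much less is known for $\sigma>1$. Bai, Wu, and Xue \cite{BWX20} proved scattering for small data in $H^s$, $1/2\le s\le1$, when $\sigma\ge2$. They also observed that there are arbitrarily small solitary waves in $H^1$ when $\sigma<2$. Shan \cite{Sh25} obtained pointwise decay of small solutions. Wave operators were constructed by Bai and Shen \cite{BS23} for integers $\sigma\ge3$, and by Phan \cite{Ph24} for $\sigma>2$ and regular final states. To our knowledge, the asymptotic behavior of general solutions in the wells of \cite{FHI17} has not been determined for any $\sigma>1$. We determine it below the threshold for all $\sigma\ge2$, and we also enlarge the class of global solutions.

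\subsection{Main Results}

Fix $(\omega,c)$ as in \eqref{param}. With the unitary Fourier transform, put
\begin{gather*}
p(\xi):=\xi^2-c\xi+\omega,\qquad Q(\varphi):=\int_\R p(\xi)|\widehat\varphi(\xi)|^2d\xi,\\
S:=E+\frac\omega2M+\frac c2P=\frac Q2-\frac N{2\sigma+2}.
\end{gather*}
Take $(\alpha,\beta)$ with $2\alpha\pm\beta>0$ and $\beta c\le0$, and with $\beta<0$ if $\omega=c^2/4$. Set
\begin{align*}
K(\varphi):={}&\frac{2\alpha-\beta}2\Big\|\partial_x\varphi-\frac{ic}2\varphi\Big\|_{L^2}^2+\frac{2\alpha+\beta}2\Big(\omega-\frac{c^2}4\Big)M(\varphi)\\
&+\frac{\beta c}{2(2\sigma+2)}\|\varphi\|_{L^{2\sigma+2}}^{2\sigma+2}-\alpha N(\varphi).
\end{align*}
Let $\mu=\mu_{\omega,c}>0$ be the action of $\phi_{\omega,c}$, and define
\begin{gather*}
\scK^+=\scK^+_{\omega,c}:=\{\varphi\in H^1:S(\varphi)\le\mu,\ K(\varphi)\ge0\},\\
\scK^-:=\{\varphi\in H^1:S(\varphi)\le\mu,\ K(\varphi)<0\},\\
\scO:=\{e^{i\theta}\phi_{\omega,c}(\cdot-y):\theta,y\in\R\}\cap H^1.
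\end{gather*}
If $\sigma\ge2$ and $\omega=c^2/4$, then $\phi_{\omega,c}\notin L^2$ and $\scO$ is empty. In that case the action is computed after factoring out $e^{icx/2}$, as in \cite{FHI17}.

\begin{theoremA}[{\cite[Theorems 1.1 and 1.2]{FHI17}}]
Let $\sigma\ge1$. If $\varphi\in H^1\setminus\{0\}$ and $K(\varphi)=0$, then $S(\varphi)\ge\mu$, with equality only for $\varphi\in\scO$. The flow preserves $\scK^+$ and $\scK^-$. Solutions in $\scK^+$ are global and bounded in $H^1$.
\end{theoremA}

Write $U(t):=e^{it\partial_x^2}$. A solution \emph{scatters forward} if it exists for all $t\ge0$ and $U(-t)u(t)$ converges in $H^1$ as $t\to+\infty$. Backward scattering is defined likewise. Let $\Sigma$ be the set of data whose solutions scatter in both directions.

\begin{theorem}\label{main}
Let $\sigma\ge2$ and let $(\omega,c)$ satisfy \eqref{param}.
\begin{enumerate}
\item Let $u_0\in\scK^+$, and assume that $S(u_0)<\mu$ or $\omega=c^2/4$. Then $u_0\in\Sigma$, and $\|u\|_{L^4(\R;L^\infty)}$ is bounded in terms of $\sigma,\omega,c,S(u_0),M(u_0)$.
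\item Let $u_0\in\scK^+$, $S(u_0)=\mu$, and $\omega>c^2/4$. Then either $u$ scatters forward or
\[
\liminf_{t\to+\infty}\ \inf_{\phi\in\scO}\|u(t)-\phi\|_{H^1}=0 .
\]
The same alternative holds for negative times.
\item If $u_0\in\scK^-$, then $u$ scatters in neither direction.
\end{enumerate}
\end{theorem}

\begin{remark}
The solitary wave shows that the strict inequality in (1) is necessary when $\omega>c^2/4$. Each well contains a neighborhood of $0$ in $H^1$, so the small solitary waves of \cite{BWX20} show that (1) is false for every $(\omega,c)$ when $1\le\sigma<2$.
\end{remark}

The second theorem places no restriction on the total action. It applies in particular to functions $\varphi_k$ as in Theorem \ref{main}(1), with different parameters $(\omega_k,c_k)$.

\begin{theorem}\label{beyond}
Let $\sigma\ge2$, $\varphi_1,\dots,\varphi_J\in\Sigma$, and $R_0>0$. There is $\eps>0$ such that
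\[
\sum_{k=1}^J\varphi_k(\cdot-x^k)+r\in\Sigma
\]
whenever $|x^k-x^l|\ge1/\eps$ for $k\ne l$, $\|r\|_{H^1}\le R_0$, and
\[
\|U(t)r\|_{L^\infty(\R^2)}\le\eps\quad\text{if }\sigma>2,\qquad \|r\|_{L^2}\le\eps\quad\text{if }\sigma=2.
\]
\end{theorem}

\begin{corollary}\label{outside}
Let $\sigma\ge2$. Then $\Sigma$ is open in $H^1$, and it contains real-valued functions in $C_c^\infty(\R)$ which lie in none of the sets $\scK^+_{\omega,c}$.
\end{corollary}

For the following data, global existence is \cite[Corollary 1.5]{FHI17}.

\begin{corollary}\label{osc}
Let $\sigma\ge2$ and $\psi\in H^1$. Then $e^{icx/2}\psi\in\Sigma$ for all sufficiently large $c>0$.
\end{corollary}

\begin{remark}
We do not prove that solutions in $\scK^-$ blow up, nor that the lower limit in Theorem \ref{main}(2) is a limit.
\end{remark}

\subsection{Comparison with the power-type NLS}

For the mass-supercritical NLS, scattering below the ground state is proved in \cite{DHR08,FXC11,AN13}. Those proofs use Galilean invariance to reduce to zero momentum. This symmetry is absent here: substituting $u=e^{i(\xi x-\xi^2t)}f(t,x-2\xi t)$ in \eqref{gDNLS} gives
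\[
i\partial_tf+\partial_x^2f=\xi|f|^{2\sigma}f-i|f|^{2\sigma}\partial_xf .
\]
The formula also shows that a wide wave packet of frequency $\xi$ obeys an NLS, which is focusing for $\xi<0$. For $\sigma=2$ this NLS is mass-critical, so solutions of small amplitude need not be nearly linear. We then rely on Dodson's theorems. Let $\Theta(x):=3^{1/4}(\cosh2x)^{-1/2}$ and $m_*:=M(\Theta)$.

\begin{theoremB}[\cite{Do15,Do16}; see also \cite{TVZ08}]
Consider $i\partial_tf+\partial_x^2f=\pm|f|^4f$ on $\R$. Let $m<\infty$, with $m<m_*$ for the minus sign. Every $f(0)\in L^2$ with $M(f(0))\le m$ generates a global solution, and $\|f\|_{L^6(\R^2)}\le C(m)\|f(0)\|_{L^2}$.
\end{theoremB}

A similar embedding of the quintic NLS occurs for the mass-critical generalized KdV equation; see \cite{KKSV12}.

\subsection{Idea of Proofs}

We follow the compactness and rigidity scheme of Kenig and Merle \cite{KM06}. The main new point is that the functional
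\begin{equation}\label{G}
G(\varphi):=2\|\partial_x\varphi\|_{L^2}^2-N(\varphi)-\frac{P(\varphi)}{M(\varphi)}\Big(2P(\varphi)-\frac{\|\varphi\|_{L^{2\sigma+2}}^{2\sigma+2}}{\sigma+1}\Big),
\end{equation}
which does not depend on $(\omega,c)$, is positive in every well, except at $0$ and at the solitary waves. It arises from a two-particle virial identity. Such identities go back to \cite{CKSTT04,PV09}, and Dodson and Murphy \cite{DM18} used them below the ground state of NLS.

Because of the derivative in the nonlinearity, we avoid a stability theory in $H^1$. We extract profiles in the manner of \cite{BG99}, but directly from nonlinear solutions, and we minimize the mass. This gives compactness only in $L^2$, which suffices because the gradient term in the virial identity has a favorable sign. Convergence in $H^1$ is recovered separately from local smoothing and maximal function estimates, the tools used for small data in \cite{BWX20}.

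Section \ref{sec:var} contains the variational arguments and Section \ref{sec:st} the space-time estimates. Section \ref{sec:cc} proves a general scattering criterion, and Section \ref{sec:proof} derives the results above. Appendix \ref{app} shows that weak limits of solutions belong to the class of \cite{HO16}.

From now on $\sigma\ge2$. For the function $u$ or $\varphi$ under discussion we write
\[
\rho:=|u|^2,\qquad j:=\im(\overline u\,\partial_xu),\qquad b:=\rho^\sigma,\qquad a:=\frac{b}{\sigma+1},\qquad F(u):=b\,\partial_xu .
\]
Thus $P=-\int j$ and $N=-\int bj$. We also put $D:=-i\partial_x$.

\section{Variational Structure of the potential well}\label{sec:var}

\subsection{Preliminaries}

Set $Q_*:=2(\sigma+1)\mu/\sigma$.

\begin{lemma}\label{well}
Every $\varphi\in H^1$ satisfies
\begin{equation}\label{sharp}
N(\varphi)\le Q_*^{-\sigma}Q(\varphi)^{\sigma+1}.
\end{equation}
Moreover, $\scK^+=\{S\le\mu,\ Q\le Q_*\}$ and $\scO=\scK^+\cap\{Q=Q_*\}$. If $\varphi\in\scK^+$ and $0\le s\le1$, then $s\varphi\in\scK^+$.
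\end{lemma}

\begin{proof}
Let $\varphi\ne0$. Then $K(s\varphi)=s^2K_1-s^{2\sigma+2}K_2$ with $K_1>0$ and $K_2\ge\alpha N(\varphi)$, where $\alpha>0$. If $K_2>0$, this has a unique zero $s_\varphi>0$. We have $s_\varphi\ge1$ exactly when $K(\varphi)\ge0$, and $S(s_\varphi\varphi)\ge\mu$ by Theorem A. Hence $N(\varphi)>0$ implies
\[
\mu\le\max_{s>0}S(s\varphi)=\frac{\sigma}{2\sigma+2}\Big(\frac{Q(\varphi)^{\sigma+1}}{N(\varphi)}\Big)^{1/\sigma},
\]
which proves \eqref{sharp}.

Suppose that $S(\varphi)\le\mu$ and $Q(\varphi)\le Q_*$. Then $N(\varphi)\le Q(\varphi)$, so $S(s\varphi)$ is strictly increasing on $[0,1]$. This excludes $s_\varphi<1$, and so $K(\varphi)\ge0$.

Suppose next that $\varphi\in\scK^+$ and $Q(\varphi)\ge Q_*$. Then
\begin{equation}\label{Nlarge}
N(\varphi)=(\sigma+1)(Q(\varphi)-2S(\varphi))\ge(\sigma+1)Q(\varphi)-\sigma Q_*\ge Q(\varphi),
\end{equation}
so $S(s\varphi)$ is strictly decreasing on $[1,\infty)$. Since $s_\varphi\ge1$, we get $s_\varphi=1$ and $S(\varphi)=\mu$. Thus $\varphi\in\scO$. Finally, elements of $\scO$ are critical points of $S$ at level $\mu$, so they satisfy $Q=N=Q_*$. All assertions follow.
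\end{proof}

\begin{lemma}\label{closed}
For $\ell\le\mu$, the set $\scK^+\cap\{S\le\ell\}$ is sequentially weakly closed in $H^1$.
\end{lemma}

\begin{proof}
Let $\varphi_n=\varphi+r_n$ belong to this set, with $r_n\wto0$. Then $Q(\varphi_n)=Q(\varphi)+Q(r_n)+o(1)$. For $g(z):=|z|^{2\sigma}\overline z$ we have
\[
\|g(\varphi_n)-g(\varphi)-g(r_n)\|_{L^2}\lesssim\|\varphi r_n\|_{L^2}\to0,
\]
and $g(r_n)\wto0$ in $L^2$. Therefore $N(\varphi_n)=N(\varphi)+N(r_n)+o(1)$. Since $Q(r_n)\le Q_*+o(1)$, \eqref{sharp} gives $S(r_n)\ge0$ for large $n$. Hence $S(\varphi)\le\ell$ and $Q(\varphi)\le Q_*$.
\end{proof}

\subsection{Positivity of the virial functional}

\begin{proposition}\label{positive}
If $\varphi\in\scK^+\setminus(\scO\cup\{0\})$, then $G(\varphi)>0$.
\end{proposition}

\begin{proof}
Let $\varphi\in\scK^+\setminus\{0\}$ satisfy $G(\varphi)\le0$. We show that $\varphi\in\scO$. Write $\varphi=e^{i\kappa x}\psi$ with $\kappa:=-P(\varphi)/M(\varphi)$, so that $P(\psi)=0$. Put
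\[
A:=\|\partial_x\psi\|_{L^2}^2>0,\qquad B:=\kappa\int a\rho,\qquad H:=\int a\,(j-\kappa\rho),
\]
and $\varphi_\lambda(x):=e^{i\kappa x}\lambda^{1/2}\psi(\lambda x)$. Then $Q(\varphi_\lambda)=p(\kappa)M(\varphi)+A\lambda^2$, and
\begin{gather*}
f(\lambda):=2S(\varphi_\lambda)=p(\kappa)M(\varphi)+A\lambda^2+B\lambda^\sigma+H\lambda^{\sigma+1},\\
G(\varphi)=2A+\sigma B+(\sigma+1)H=f'(1).
\end{gather*}

\noindent{\bf Step 1.} Elements of $\scO$ have $H<0$. Indeed, \eqref{soliton} gives $j=\rho(c-a)/2$. With $\bar a:=\int a\rho/\int\rho$, we find $H=-\frac12\int(a-\bar a)^2\rho<0$.

\noindent{\bf Step 2.} Assume that $H\le0$ and $G(\varphi)=0$. Since $\sigma\ge2$, the function
\[
\lambda^{1-\sigma}f'(\lambda)=2A\lambda^{2-\sigma}+\sigma B+(\sigma+1)H\lambda
\]
is non-increasing. It vanishes at $1$, so $f(\lambda)\le f(1)\le2\mu$ for all $\lambda>0$. Choose $\lambda\ge1$ with $Q(\varphi_\lambda)=Q_*$. Lemma \ref{well} gives $\varphi_\lambda\in\scO$, and hence $f(\lambda)=2\mu$. Step 1 applied to $\varphi_\lambda$ gives $H<0$. Therefore $1$ is the only maximum point of $f$, and $\varphi=\varphi_\lambda\in\scO$.

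\noindent{\bf Step 3.} In general, set $\varphi^*:=\varphi$ if $H\le0$, and $\varphi^*:=e^{i\kappa x}\overline\psi$ if $H>0$. This preserves $\kappa,A,B,M,Q$ and replaces $H$ by $-|H|$. So $\varphi^*\in\scK^+$ and $G(\varphi^*)\le G(\varphi)\le0$, the first inequality being strict if $H>0$. Since $G(s\varphi^*)=2As^2+O(s^{2\sigma+2})$, there is $s\in(0,1]$ with $G(s\varphi^*)=0$. By Step 2, $s\varphi^*\in\scO$. Then $s^2Q(\varphi^*)=Q_*$ forces $s=1$. Thus $G(\varphi^*)=0$, so $H\le0$ and $\varphi=\varphi^*\in\scO$.
\end{proof}

When $\sigma=2$ we also have to control the mass of wide wave packets. We use the following condition on a bounded set $\scA\subset H^1$.

\begin{itemize}
\item[(F)] Either $\sigma>2$, or there is $m_1<m_*$ such that, for every $\xi<0$ and every sequence $f_n\in\scA$ with $\|f_n\|_{L^\infty}\to0$,
\[
\lim_{h\downarrow0}\limsup_{n\to\infty}|\xi|^{1/2}\int_{|\eta-\xi|\le h}|\widehat f_n(\eta)|^2d\eta\le m_1 .
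\]
\end{itemize}

\begin{lemma}\label{Fwell}
Every bounded subset of $\scK^+$ satisfies {\rm(F)}.
\end{lemma}

\begin{proof}
Let $\sigma=2$. For $f_n$ as in (F) we have $N(f_n)\to0$, so $Q(f_n)\le2\mu+o(1)$. The limit in (F) is therefore at most $2\mu|\xi|^{1/2}/p(\xi)$. This function is continuous on $(-\infty,0)$ and tends to $0$ at both ends. It suffices to show that it is less than $m_*$ at each point.

Otherwise $p(\xi)|\xi|^{-1/2}m_*\le2\mu$ for some $\xi<0$. Take $\varphi:=e^{i\xi x}|\xi|^{-1/4}\lambda^{1/2}\Theta(\lambda x)$. Since $\|\Theta'\|_{L^2}^2=\frac13\|\Theta\|_{L^6}^6$, we have $A+B=H=0$ in the notation above. Hence $G(\varphi)=0$ and $S(\varphi)\le\mu$. For small $\lambda$ we also have $Q(\varphi)\le2\mu+O(\lambda^2)<Q_*$. This contradicts Lemma \ref{well} and Proposition \ref{positive}.
\end{proof}

\section{Space-time Estimates}\label{sec:st}

\subsection{Preliminaries}

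Let $R\ge1$. An \emph{$R$-solution} on a closed interval $I$ is a function $u\in C(I;L^2)$ such that $\sup_I\|u(t)\|_{H^1}\le R$ and
\[
u(t)=U(t-s)u(s)-\int_s^tU(t-\tau)F(u(\tau))\,d\tau\qquad(s,t\in I).
\]
By Lemma \ref{regular}, these are solutions in the class of \cite{HO16}. In particular, they are determined by their data and obey the conservation laws. Since $\partial_tu$ is bounded in $H^{-1}$, interpolation gives
\begin{equation}\label{holder}
\|u(t)-u(s)\|_{L^2}\lesssim_R|t-s|^{1/2},\qquad |u(t,x)-u(s,y)|\lesssim_R|t-s|^{1/4}+|x-y|^{1/2}.
\end{equation}
Put $X(I):=L^4(I;L^\infty)$. We have $|u|\le R$, and H\"older's inequality gives
\begin{equation}\label{nonlin}
\|F(u)\|_{L^1_tL^2_x}\le R\|u\|_{L^\infty_{t,x}}^{2\sigma-4}\|u\|_X^4,\qquad
\|F(u)\|_{L^{4/3}_tL^1_x}\lesssim_R\|u\|_X^3 .
\end{equation}

We use the Strichartz estimates for $L^\infty_tL^2_x$, $L^6_{t,x}$, $L^5_tL^{10}_x$, and $X$, with forcing terms in $L^1_tL^2_x+L^{6/5}_{t,x}+L^{4/3}_tL^1_x$. Let $\Delta_k$, $k\ge0$, be the inhomogeneous Littlewood--Paley projections. For $k\ge1$ the symbol of $\Delta_k$ is supported in $2^{k-1}\le|\xi|\le2^{k+1}$. We denote by $\widetilde\Delta_k$ a wider annular projection whose symbol is $1$ on $2^{k-2}\le|\xi|\le2^{k+2}$. For $t_0=\min I$, define
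\[
\|v\|_{Y(I)}:=\|v(t_0)\|_{L^2}+\|(\partial_t-i\partial_x^2)v\|_{L^1(I;L^2)}.
\]
The bilinear estimate of Ozawa and Tsutsumi \cite{OT98} and the maximal function estimate \cite{KPV91} read
\begin{align}
\||D|^{1/2}(v\overline w)\|_{L^2_{t,x}}&\lesssim\|v\|_Y\|w\|_Y,\label{bilinear}\\
\|\Delta_kv\|_{L^4_xL^\infty_t}&\lesssim2^{k/4}\|\Delta_kv\|_Y.\label{maximal}
\end{align}
They are stated there for free solutions, and extend by Duhamel's formula and Minkowski's inequality.

The following remark is used twice. Let $u$ be an $R$-solution with $\|u\|_{X(I)}\le\Lambda$. Let $L\in\N$, and let $m$ be a symbol with $|m|\le1$ vanishing on $(-L,L)$. By dividing $\int_I\|F(u)\|_{L^2}dt$ into equal parts, we can cut $I$ into $L$ intervals $I'$ such that
\begin{equation}\label{split}
\|m(D)u\|_{Y(I')}\lesssim_{R,\Lambda}L^{-1}.
\end{equation}

\subsection{Solutions of small amplitude}

\begin{proposition}\label{small}
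Let $R\ge1$ and let $\scA$ satisfy {\rm(F)}. There are $\eps_0,\Lambda_0>0$ with the following property. If $u$ is an $R$-solution on a compact interval $I$, $u(\min I)\in\scA$, and $\|u\|_{L^\infty(I\times\R)}\le\eps_0$, then $\|u\|_{X(I)}\le\Lambda_0$.
\end{proposition}

\begin{proof}
For $\sigma>2$, we have $\|u\|_X\lesssim R+R\eps_0^{2\sigma-4}\|u\|_X^4$, and a continuity argument applies.

Let $\sigma=2$. Then $\|F(u)\|_{L^{4/3}_tL^1_x}\le R\|u\|_{L^6_{t,x}}^3\|u\|_X$. By subdividing $I$, we see that $\|u\|_X$ is bounded in terms of $R$ and $\|u\|_{L^6_{t,x}}$. It therefore suffices to prove the following.

\smallskip
\noindent\emph{Claim.} There is $C_1$, depending only on $R$ and $\scA$, such that for every $\Lambda$ and all $R$-solutions $u_n$ on $[0,T_n]$ with
\[
u_n(0)\in\scA,\qquad\|u_n\|_{L^\infty_{t,x}}\to0,\qquad\|u_n\|_X\le\Lambda,
\]
we have $\limsup_n\|u_n\|_{L^6_{t,x}}\le C_1$.
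\smallskip

Indeed, let $\Lambda_0$ be the bound in $X$ that follows from the bound $C_1+1$ in $L^6_{t,x}$. If no $\eps_0$ worked, shortening the intervals would produce such a sequence with $\|u_n\|_X=\Lambda_0+1$, contrary to the claim.

In the proof of the claim, $\|\cdot\|_s$ denotes the $L^s_{t,x}$ norm, and we may pass to subsequences.

\noindent{\bf Step 1.} Define measures on the frequency line by
\[
\nu_n(\Omega):=\|1_\Omega(D)u_n(0)\|_{L^2}^2+\int_0^{T_n}\frac{\|1_\Omega(D)F(u_n)\|_{L^2}^2}{\|F(u_n)\|_{L^2}}\,dt,
\]
with $0/0:=0$. Their total masses are bounded, so we may assume that they converge vaguely to a finite measure $\nu$. For compactly supported $m$ with $|m|\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{measure}
\limsup_n\|m(D)u_n\|_Y\lesssim_{R,\Lambda}\nu(\supp m)^{1/2}.
\end{equation}
Let $m,m'$ be fixed symbols whose operators are bounded on $L^\infty$ and whose supports are a positive distance apart. The product $m(D)u_n\cdot\overline{m'(D)u_n}$ is bounded in $L^2_{t,x}$ by \eqref{bilinear}, and it tends to $0$ uniformly. Hence
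\begin{equation}\label{separate}
\|m(D)u_n\cdot m'(D)u_n\|_3\to0.
\end{equation}

\noindent{\bf Step 2.} Take $\chi\in C_c^\infty((-3,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. For $\xi\in\R$, put $m_h(\eta):=\chi((\eta-\xi)/h)$ and $v=v_{n,h}^\xi:=m_h(D)u_n$. We show that
\begin{equation}\label{atom}
\limsup_{h\downarrow0}\limsup_n\big(\|v\|_6-C_0\|v(0)\|_{L^2}\big)\le0,
\end{equation}
with $C_0$ independent of $\xi$ and $\Lambda$. With $b=|u_n|^4$, we have
\begin{gather*}
\partial_tv-i\partial_x^2v+i\xi|v|^4v=-e_1-e_2-e_3,\\
e_1:=[m_h(D),b]\partial_xu_n,\qquad e_2:=b(\partial_x-i\xi)v,\qquad e_3:=i\xi(|u_n|^4-|v|^4)v.
\end{gather*}
Let $k_h$ be the convolution kernel of $m_h(D)$. By \eqref{bilinear}, $\|\rho(t,x-y)-\rho(t,x)\|_2\lesssim_{R,\Lambda}|y|^{1/2}$. Since $b=\rho^2$, we get
\[
\|e_1\|_{L^{4/3}_tL^1_x}\lesssim_{R,\Lambda}\|u_n\|_{L^8_tL^\infty_x}^2\int|k_h(y)||y|^{1/2}dy .
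\]
This tends to $0$ as $n\to\infty$, because $\|u_n\|_{L^8_tL^\infty_x}^2\le\Lambda\|u_n\|_\infty$. Next, $\|e_2\|_{L^1_tL^2_x}\le3hR\Lambda^4$. Finally, $\|e_3\|_{6/5}\lesssim_{R,\Lambda}|\xi|\|(u_n-v)v\|_3$, where
\[
u_n-v=(1-m_{2h})(D)u_n+(m_{2h}-m_h)(D)u_n.
\]
We apply \eqref{separate} to the first term and \eqref{measure} to the second. This gives
\[
\limsup_n\|e_3\|_{6/5}\lesssim_{R,\Lambda}|\xi|\,\nu(\{\eta:2h\le|\eta-\xi|\le6h\})^{1/2},
\]
which tends to $0$ as $h\downarrow0$.

Let $f$ solve $i\partial_tf+\partial_x^2f=\xi|f|^4f$ with $f(0)=v(0)$. For small $h$ and large $n$, the mass of $|\xi|^{1/4}f(0)$ is $O(R^2)$. If $\xi<0$, it is also at most $(m_1+m_*)/2$ by (F). Theorem B applied to $|\xi|^{1/4}f$, or the linear estimate if $\xi=0$, yields $\|f\|_6\le C_0\|v(0)\|_{L^2}$.

Both $\|f\|_6$ and $\|v\|_6$ are bounded independently of $n$ and $h$. Cut $[0,T_n]$ into a bounded number of intervals on which both are small, and apply the Strichartz estimates to $v-f$ on each in turn. We obtain
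\[
\|v-f\|_6\le C\big(\|e_1\|_{L^{4/3}_tL^1_x}+\|e_2\|_{L^1_tL^2_x}+\|e_3\|_{6/5}\big)
\]
with $C$ independent of $n$ and $h$. This proves \eqref{atom}.

\noindent{\bf Step 3.} Take $0\le\zeta\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\zeta(\cdot-k)=1$. Put $u_{n,k}:=\zeta(D/h-k)u_n$ and $\Omega_k:=[h(k-1),h(k+1)]$, where $h\le1$. By \eqref{split},
\[
\Big\|u_n-\sum_{|k|\le L/h+1}u_{n,k}\Big\|_6\lesssim_{R,\Lambda}L^{-5/6}.
\]
Fix $L$ so that the left side is at most $1$. Group the indices by their residue modulo $3$. When the sixth power of the sum over one class is expanded, the mixed terms tend to $0$ by \eqref{separate}. Hence, with an absolute constant,
\begin{equation}\label{decouple}
\limsup_n\|u_n\|_6^6\lesssim1+\limsup_n\sum_{|k|\le L/h+1}\|u_{n,k}\|_6^6 .
\end{equation}

Given $\delta>0$, let $\xi_1,\dots,\xi_J$ be the atoms of $\nu$ of mass at least $\delta$. If $h$ is small, every $\Omega_k$ occurring in \eqref{decouple} that contains no $\xi_l$ has $\nu(\Omega_k)<\delta$, by compactness of $[-L-2,L+2]$. By \eqref{measure}, these indices contribute at most $C(R,\Lambda)\delta^2$. Fix $\delta$ so that this is at most $1$.

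Each $\xi_l$ lies in at most three of the $\Omega_k$. For those indices $u_{n,k}=\zeta(D/h-k)v_{n,h}^{\xi_l}$, so $\|u_{n,k}\|_6\lesssim\|v_{n,h}^{\xi_l}\|_6$. For small $h$ the functions $v_{n,h}^{\xi_l}(0)$ have disjoint Fourier supports, so the sum of their masses is at most $R^2$. By \eqref{atom}, these indices contribute $O(C_0^6R^6+1)$ once $h$ is small. The resulting bound does not depend on $\Lambda$.
\end{proof}

\subsection{Convergence in the energy space}

\begin{proposition}\label{H1}
If $u$ is an $R$-solution on $[0,\infty)$ with $\|u\|_X<\infty$, then $u$ scatters forward.
\end{proposition}

\begin{proof}
By \eqref{nonlin}, $U(-t)u(t)$ converges in $L^2$, and $u\in L^5_tL^{10}_x$. Set $w_k:=\Delta_k\partial_xu$. It suffices to prove that, for some $T$,
\begin{equation}\label{tight}
\sum_{k\ge1}\|w_k\|_{L^\infty([T,\infty);L^2)}^2<\infty .
\end{equation}

\noindent{\bf Step 1.} By \eqref{maximal} and \eqref{split} with $L=2^{k-1}$,
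\[
\|\Delta_ku\|_{L^4_xL^\infty_t}^4\lesssim2^k(2^{k/4}2^{-k})^4=2^{-2k}\qquad(k\ge1).
\]
The term $k=0$ is finite by \eqref{maximal}, so $u\in L^4_xL^\infty_t$. Also $\|u(t)\|_{L^\infty}\to0$, by \eqref{holder} and $u\in X$. Dominated convergence gives
\begin{equation}\label{bsmall}
\|b\|_{L^1_xL^\infty_{t\ge T}}\to0\qquad(T\to\infty).
\end{equation}

\noindent{\bf Step 2.} We recall the proof of the commutator estimate
\begin{equation}\label{comm}
\Big(\sum_{k\ge1}4^k\|[\Delta_k,b]f\|_{L^2}^2\Big)^{1/2}\lesssim\|\partial_xb\|_{L^{5/2}}\|f\|_{L^{10}}.
\end{equation}
Let $\cM$ be the Hardy--Littlewood maximal operator and $f_k:=\sum_{l\le k-3}\Delta_lf$. Then $[\Delta_k,b]f_k=\Delta_k(f_k\widetilde\Delta_kb)$ and $|f_k|\lesssim\cM f$. For $l\ge k-2$ we have
\[
2^k\|[\Delta_k,b]\Delta_lf\|_{L^2}\lesssim2^{k-l}\|(\cM\partial_xb)\Delta_lf\|_{L^2}.
\]
If $l\le k+2$, this follows from the kernel of $\Delta_k$ and $|b(x)-b(y)|\lesssim|x-y|\cM\partial_xb(y)$. If $l\ge k+3$, the commutator equals $\Delta_k(\widetilde\Delta_lb\,\Delta_lf)$, and $|\widetilde\Delta_lb|\lesssim2^{-l}\cM\partial_xb$. By Young's inequality for sequences, the left side of \eqref{comm} is at most a constant times
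\[
\Big\|\cM f\,\Big(\sum_k|2^k\widetilde\Delta_kb|^2\Big)^{1/2}\Big\|_{L^2}+\Big\|\cM\partial_xb\,\Big(\sum_l|\Delta_lf|^2\Big)^{1/2}\Big\|_{L^2}.
\]
The H\"older, maximal, and square function inequalities give \eqref{comm}.

\noindent{\bf Step 3.} The smoothing estimates of \cite{KPV93} are
\[
\||D|^{1/2}U(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{L^2},\qquad
\Big\|\partial_x\int_T^tU(t-s)g(s)\,ds\Big\|_{L^\infty_xL^2_t}\lesssim\|g\|_{L^1_xL^2_t}.
\]
The dual of the first one gives
\[
\Big\|\partial_x\widetilde\Delta_k\int_T^tU(t-s)g(s)\,ds\Big\|_{L^\infty_tL^2_x\cap L^5_tL^{10}_x}\lesssim2^{k/2}\|g\|_{L^1_xL^2_t}.
\]
For the $L^5_tL^{10}_x$ norm, the restriction $s<t$ is handled by the Christ--Kiselev argument \cite{CK01,MR04}. Indeed, $I\mapsto\|1_Ig\|_{L^1_xL^2_t}^2$ is superadditive. Bisecting $n$ times into parts of equal norm thus gives $2^n$ intervals on which $g$ has norm at most $2^{-n/2}\|g\|_{L^1_xL^2_t}$, and $\sum_n2^{n/5-n/2}<\infty$.

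\noindent{\bf Step 4.} On $[T,T']$ put
\[
d_k:=\|w_k\|_{L^\infty_tL^2_x\cap L^5_tL^{10}_x}+2^{k/2}\|w_k\|_{L^\infty_xL^2_t},\qquad \gamma(T'):=\|\partial_xu\|_{L^5_tL^{10}_x}.
\]
Each $d_k$ is finite since $u\in Y$. By Lemma \ref{regular}, $\gamma$ is finite and continuous, with $\gamma(T)=0$. From
\[
(\partial_t-i\partial_x^2)w_k=-\partial_x\widetilde\Delta_k\big(bw_k+[\Delta_k,b]\partial_xu\big)
\]
and Step 3 we get
\[
d_k\lesssim\|w_k(T)\|_{L^2}+\|b\|_{L^1_xL^\infty_t}d_k+2^k\|[\Delta_k,b]\partial_xu\|_{L^1_tL^2_x}.
\]
For large $T$, the middle term is absorbed by \eqref{bsmall}. Since $|\partial_xb|\lesssim_R|u|^3|\partial_xu|$, Minkowski's inequality and \eqref{comm} yield
\[
\|(d_k)\|_{\ell^2}\le C+C\|u\|_{L^5([T,\infty);L^{10})}^3\gamma(T')^2 .
\]
The square function inequality gives $\gamma(T')\le C+C\|(d_k)\|_{\ell^2}$. The constants do not depend on $T$ or $T'$. For large $T$, a continuity argument bounds $\|(d_k)\|_{\ell^2}$ uniformly in $T'$. This proves \eqref{tight}.
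\end{proof}

\section{Compactness and Rigidity}\label{sec:cc}

The aim of this section is the following criterion.

\begin{proposition}\label{criterion}
Let $\scA\subset H^1$ be bounded, weakly closed, and translation invariant. Assume {\rm(F)} and that $G>0$ on $\scA\setminus\{0\}$. Then $\|u\|_{X(I)}\le C(\scA)$ for every solution $u:I\to\scA$.
\end{proposition}

\subsection{Limits of translated solutions}

Let $u_n$ be $R$-solutions on compact intervals $I_n$. A \emph{frame} is a sequence $z_n=(t_n,x_n)\in I_n\times\R$. Extend $u_n$ continuously by constants in time outside $I_n$. By \eqref{holder}, along a subsequence $u_n(z_n+\cdot)$ converges locally uniformly to a function $v$, and the endpoints of $I_n-t_n$ converge to those of a closed interval $I\ni0$. For each time the convergence is also weak in $H^1$, and the nonlinearity converges weakly in $L^2$. Hence $v$ is an $R$-solution on $I$. We call it the \emph{limit} in this frame.

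Put $Z(u;I):=\iint_{I\times\R}|u|^8$.

\begin{lemma}\label{profiles}
Assume that $\sup_n\|u_n\|_{X(I_n)}<\infty$, and let $s_n:=\min I_n$.
\begin{enumerate}
\item If $v$ is the limit in a frame $(t_n,x_n)$, then $\big(U(t_n-s_n)u_n(s_n)\big)(\cdot+x_n)$ converges weakly in $L^2$ to a function of mass $M(v)$.
\item Along a subsequence there are at most countably many frames, with limits $v^k$ on $I^k$, such that
\[
\sum_kM(v^k)\le\limsup_nM(u_n),\qquad\limsup_nZ(u_n;I_n)\le\sum_kZ(v^k;I^k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By translation, assume $z_n=0$, so that $s_n\to s:=\inf I$. For $g\in L^2$,
\[
\langle U(-s_n)u_n(s_n),g\rangle=\langle u_n(0),g\rangle+\int_{s_n}^0\langle F(u_n(t)),U(t)g\rangle\,dt .
\]
By \eqref{nonlin}, the part of the integral over $t\le-T$ is $O(\|U(t)g\|_{X((-\infty,-T])})$, uniformly in $n$. On $[-T,0]$ we use dominated convergence. Since $v\in X(I)$ by Fatou's lemma, $F(v)\in L^1(I;L^2)$. The weak limit is therefore
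\[
v(0)+\int_s^0U(-t)F(v(t))\,dt .
\]
This is the strong $L^2$ limit of $U(-t)v(t)$ as $t\to s$ in $I$, so its mass is $M(v)$.

(2) Suppose that $J\ge0$ frames $z_n^1,\dots,z_n^J$ have been chosen. Set
\[
\delta_J:=\lim_{L\to\infty}\limsup_n\ \sup\{|u_n(z)|:z\in I_n\times\R,\ |z-z_n^k|\ge L\text{ for all }k\le J\}.
\]
If $\delta_J=0$, we stop. Otherwise, along a subsequence, choose a frame $z_n^{J+1}$ whose distance from the previous frames tends to infinity and with $|u_n(z_n^{J+1})|\to\delta_J$. From $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|\partial_xf\|_{L^2}$ we get $M(v^{J+1})\ge\delta_J^4/R^2$.

Pass to a diagonal subsequence. Let $f^k$ be the weak limit in (1) for the $k$-th frame. As the frames diverge from one another, the functions $(U(s_n-t_n^k)f^k)(\cdot-x_n^k)$ are asymptotically orthogonal in $L^2$. Their inner products with $u_n(s_n)$ tend to $M(f^k)=M(v^k)$. Bessel's inequality gives the first assertion, and so $\delta_J\to0$ if the process does not stop.

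The integral of $|u_n|^8$ over the balls $|z-z_n^k|<L$, $k\le J$, has upper limit at most $\sum_kZ(v^k;I^k)$. Outside these balls we use the definition of $\delta_J$ and $\|u_n\|_{L^6_{t,x}}^6\le R^2\|u_n\|_X^4$. Thus
\[
\limsup_nZ(u_n;I_n)\le\sum_kZ(v^k;I^k)+C\delta_J^2 ,
\]
which gives the second assertion.
\end{proof}

\subsection{A solution of minimal mass}

Let $\scA$ be as in Proposition \ref{criterion}, contained in the ball of radius $R\ge1$ in $H^1$.

\begin{lemma}\label{minimal}
If the conclusion of Proposition \ref{criterion} fails, there is a nonzero solution $v:\R\to\scA$ with the following property. For every sequence $t_n$ there are $y_n$ such that a subsequence of $v(t_n,\cdot+y_n)$ converges in $L^2$.
\end{lemma}

\begin{proof}
{\bf Step 1.} For solutions with values in $\scA$, a bound on $Z$ implies a bound in $X$. This is clear if $|I|\le1$. Otherwise, cut the compact interval $I$ into pieces of length between $1/2$ and $1$. By \eqref{holder}, each piece on which $|u|$ exceeds $\eps_0$ somewhere contributes at least $c(R,\eps_0)>0$ to $Z$. So the number of these pieces is bounded. Proposition \ref{small} applies to each of the remaining intervals between them.

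\noindent{\bf Step 2.} Let $\mathcal Z(m)$ be the supremum of $Z(u;I)$ over solutions $u:I\to\scA$ with $I$ compact and $M(u)\le m$. By Step 1, $\mathcal Z(R^2)=\infty$. For small mass, \eqref{nonlin} and a continuity argument give $\|u\|_X\lesssim M(u)^{1/2}$, and hence $Z\le R^2M(u)\|u\|_X^4\lesssim_R M(u)$. Thus
\[
m_c:=\sup\{m:\mathcal Z(m)<\infty\}\in(0,\infty).
\]
Moreover, there is $C_*$ such that $Z(u;I)\le C_*M(u)/m_c$ for every solution in $\scA$ with $M(u)\le m_c/2$.

\noindent{\bf Step 3.} Let $u_n:I_n\to\scA$ be solutions on compact intervals with
\begin{equation}\label{PS}
\limsup_nM(u_n)\le m_c,\qquad Z(u_n;I_n\cap\R_\pm)\to\infty\quad\text{for both signs}.
\end{equation}
Since $Z(u;I)\lesssim_R|I|$, the intervals $I_n$ exhaust $\R$. We show that, along a subsequence, the limit $v$ in some frame $(0,y_n)$ has $Z(v;\R_+)=Z(v;\R_-)=\infty$.

For an integer $\Lambda>C_*$, choose $I_n^\Lambda\subset I_n$ with $Z(u_n;I_n^\Lambda\cap\R_\pm)=\Lambda$. By Step 1, Lemma \ref{profiles}(2) applies on $I_n^\Lambda$. All limits take values in $\scA$. At most one has mass greater than $m_c/2$, and the others together contribute at most $C_*$. So there is a frame $z_n^\Lambda$ with
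\begin{equation}\label{capture}
\lim_{L\to\infty}\liminf_n\iint_{(I_n^\Lambda\times\R)\cap\{|z-z_n^\Lambda|<L\}}|u_n|^8\ge2\Lambda-C_*>\Lambda .
\end{equation}
Its time component is bounded, since each half of $I_n^\Lambda$ carries only $\Lambda$. We may therefore take $z_n^\Lambda=(0,y_n^\Lambda)$. Pass to a diagonal subsequence that works for all $\Lambda$.

If $\Lambda'>\Lambda$, then $y_n^{\Lambda'}-y_n^\Lambda$ is bounded. Otherwise the two balls in \eqref{capture} would be disjoint along a subsequence, giving $2\Lambda'\ge(2\Lambda'-C_*)+(2\Lambda-C_*)$, which is false. Hence one frame $(0,y_n)$ satisfies \eqref{capture} for all $\Lambda$. Its limit has $Z(v;\R_\pm)\ge\Lambda-C_*$ for all $\Lambda$, as required. By the definition of $m_c$, we also have $M(v)=m_c$. Thus the weak convergence $u_n(0,\cdot+y_n)\wto v(0)$ is strong in $L^2$.

\noindent{\bf Step 4.} A sequence satisfying \eqref{PS} exists, by the definition of $m_c$ and time translation. Let $v$ be the limit given by Step 3. For any $t_n$, the solutions $v(t_n+\cdot)$, restricted to large compact intervals, again satisfy \eqref{PS}. A second application of Step 3 proves the lemma.
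\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Proposition \ref{criterion}]
Suppose that the conclusion fails, and take $v$ from Lemma \ref{minimal}. In the sense of distributions,
\begin{equation}\label{local}
\partial_t\rho+\partial_x(2j+a\rho)=0,\qquad
\partial_tj+\partial_x\Big(2|\partial_xv|^2+bj-\frac12\partial_x^2\rho\Big)=0.
\end{equation}
To see this, note that a spatially smooth solution of $f_t=if_{xx}-g$ satisfies
\begin{align*}
\partial_t|f|^2&=-2\partial_x\im(\overline ff_x)-2\re(\overline fg),\\
\partial_t\im(\overline ff_x)&=-\partial_x\Big(2|f_x|^2-\frac12\partial_x^2|f|^2+\im(\overline fg)\Big)+2\im(\overline{f_x}g).
\end{align*}
Apply these identities to mollifications of $v$ and $F(v)$, pass to the limit, and use $\im(\overline{v_x}F(v))=0$.

Let $w_L(x):=L\tanh(x/L)$ and
\[
V_L(t):=\iint w_L(x-y)\,j(t,x)\rho(t,y)\,dx\,dy .
\]
Then $|V_L|\le LR^4$. By \eqref{local}, $V_L'(t)=G_L(v(t))$, where
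\begin{align*}
G_L(\varphi):={}&\iint w_L'(x-y)\Big\{(2|\partial_x\varphi|^2+bj)(x)\rho(y)-j(x)(2j+a\rho)(y)\Big\}dx\,dy\\
&-\frac12\iint w_L'''(x-y)\rho(x)\rho(y)\,dx\,dy .
\end{align*}
Since $V_n$ is bounded for each $n\in\N$, there is $t_n$ with $G_n(v(t_n))\le1/n$. Along a subsequence, $\varphi_n:=v(t_n,\cdot+y_n)$ converges to some $\varphi$, strongly in $L^2\cap L^\infty$ and weakly in $H^1$. We have $\varphi\in\scA\setminus\{0\}$.

The densities $\rho_n$, $a_n\rho_n$, $j_n$, $b_nj_n$ of $\varphi_n$ are bounded and tight in $L^1$, and their integrals converge to those for $\varphi$. Also $0\le w_n'\le1$, $w_n'\to1$ locally uniformly, and $w_n'''\to0$ uniformly. So each term of $G_n(\varphi_n)$ other than the gradient term converges to the corresponding term for $\varphi$, with $w'=1$ and $w'''=0$.

For the gradient term, $w_n'*\rho_n\to M(\varphi)$ pointwise and boundedly. Hence
\[
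(w_n'*\rho_n)^{1/2}\partial_x\varphi_n\wto M(\varphi)^{1/2}\partial_x\varphi\quad\text{in }L^2 .
\]
By weak lower semicontinuity and \eqref{G},
\[
M(\varphi)G(\varphi)\le\liminf_nG_n(\varphi_n)\le0.
\]
This contradicts the assumption on $\scA$.
\end{proof}

\section{Global Existence and Scattering}\label{sec:proof}

If $u$ is a solution, so is $\overline u(-t,-x)$. The map $\varphi\mapsto\overline\varphi(-\cdot)$ preserves $M,Q,N$, and $\scO$. It therefore suffices to treat positive times.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Put
\[
\scA:=\{\varphi\in\scK^+:S(\varphi)\le S(u_0),\ M(\varphi)\le M(u_0)\}.
\]
This set is translation invariant, and it is bounded because $\|\partial_x\varphi-\frac{ic}2\varphi\|_{L^2}^2\le Q_*$. It is weakly closed by Lemma \ref{closed} and satisfies (F) by Lemma \ref{Fwell}. Under either hypothesis it is disjoint from $\scO$, so $G>0$ on $\scA\setminus\{0\}$ by Proposition \ref{positive}. By Theorem A, $u$ is global and stays in $\scA$. Propositions \ref{criterion} and \ref{H1} give the conclusion.

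(2) Let $\scA$ be the weak closure of $\{u(t,\cdot+y):t\ge0,\ y\in\R\}$. It is bounded and translation invariant, and $\scA\subset\scK^+$ by Lemma \ref{closed}. If $\scA\cap\scO=\emptyset$, then $u$ scatters forward as in (1). Otherwise $u(t_n,\cdot+y_n)\wto\phi\in\scO$ for some $t_n\ge0$ and $y_n$. Here $Q^{1/2}$ is an equivalent Hilbert norm on $H^1$, and $Q(u(t_n))\le Q_*=Q(\phi)$. So the convergence is strong. If $t_n$ is unbounded, we are done. If it is bounded, then $u(t_*)\in\scO$ for some $t_*$, and $u(t)\in\scO$ for all $t$ by uniqueness.

(3) The solution stays in $\scK^-$, where $Q>Q_*$ by Lemma \ref{well}. The computation \eqref{Nlarge} gives $N(u(t))>Q_*$. Scattering would imply $\|u(t)\|_{L^\infty}\to0$, and hence $N(u(t))\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
Let $u^k$ be the solution with data $\varphi_k$, and let $u_+^k:=\lim_{t\to\infty}U(-t)u^k(t)$. Suppose that there are data
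\[
u_n(0)=\sum_k\varphi_k(\cdot-x_n^k)+r_n
\]
satisfying the hypotheses with $\eps=1/n$, whose solutions do not scatter forward. For $\sigma=2$ as well as $\sigma>2$, we have $\|U(t)r_n\|_{L^\infty(\R^2)}\to0$.

\noindent{\bf Step 1.} We fix the constants. Let $B:=1+\max_k\|u^k\|_{L^\infty(\R^2)}$, so that $\|u_n(0)\|_{L^\infty}<B$ for large $n$. As long as $|u_n|\le B$,
\[
\|\partial_xu_n\|_{L^2}^2\le2E(u_n)+B^{2\sigma}M(u_n)^{1/2}\|\partial_xu_n\|_{L^2}.
\]
So $\|u_n(t)\|_{H^1}\le R$ at these times, with $R\ge1$ independent of $n$.

If $\sigma>2$, let $\scA$ be the ball of radius $R$ in $H^1$. If $\sigma=2$, put $g:=\sum_k|\widehat{u_+^k}|\in L^2$ and
\[
\scA:=\{f:\|f\|_{H^1}\le R,\ \|(|\widehat f|-g)_+\|_{L^2}\le\delta\}.
\]
The limit in (F) is then at most $|\xi|^{1/2}\min\{\delta^2,R^2/\xi^2\}\le\delta^{3/2}R^{1/2}$. We fix $\delta$ so small that (F) holds. Take $\eps_0,\Lambda_0$ from Proposition \ref{small}. Choose $T>0$ with $\max_k\sup_{t\ge T}\|u^k(t)\|_{L^\infty}<\eps_0$. If $\sigma=2$, require also $\sum_k\|U(-T)u^k(T)-u_+^k\|_{L^2}<\delta$. Set $\Lambda:=BT^{1/4}+\Lambda_0+1$.

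There is a first time $T_n$ at which $\|u_n(T_n)\|_{L^\infty}=B$ or $\|u_n\|_{X([0,T_n])}=\Lambda$. Otherwise $u_n$ would stay bounded in $H^1$, hence exist for all $t\ge0$, and it would scatter by Proposition \ref{H1}.

\noindent{\bf Step 2.} Let $v\ne0$ be the limit of $u_n|_{[0,T_n]}$ in a frame $(t_n,y_n)$. By Lemma \ref{profiles}(1), $(U(t_n)u_n(0))(\cdot+y_n)$ has a nonzero weak limit. The term $r_n$ does not contribute to it. Nor does $\varphi_k$, if $t_n+|y_n-x_n^k|\to\infty$. So for some $k$, along a subsequence, $t_n\to t_*$ and $y_n-x_n^k\to y_*$. Then $v(-t_*)=\varphi_k(\cdot+y_*)$, and uniqueness gives $v=u^k(\cdot+t_*,\cdot+y_*)$.

Apply this to points where $|u_n|$ is maximal. For large $n$ we get $\|u_n(T_n)\|_{L^\infty}<B$. Hence $\|u_n\|_{X([0,T_n])}=\Lambda$, and in particular $T_n>T$. In the same way, $|u_n|\le\eps_0$ on $[T,T_n]\times\R$ for large $n$.

\noindent{\bf Step 3.} We check that $u_n(T)\in\scA$ for large $n$. Only $\sigma=2$ needs an argument. By uniqueness, $u_n(T,\cdot+x_n^k)\wto u^k(T)$ for each $k$. Also $M(u_n)\to\sum_kM(u^k)$. Expanding the square, we find
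\[
\Big\|u_n(T)-\sum_ku^k(T,\cdot-x_n^k)\Big\|_{L^2}\to0,
\]
and the assertion follows from the choice of $T$. Proposition \ref{small} now yields $\Lambda\le BT^{1/4}+\Lambda_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{outside}]
Openness follows from Theorem \ref{beyond} with $J=1$.

Put $\tau:=(\sigma+1)/(2\sigma)\in(0,1)$, and fix $g\in H^1$ with $N(g)>0$. Test \eqref{sharp} with $\omega^{1/(4\sigma)}g(\sqrt\omega\,x)$ and use $p(\xi)\le2(\xi^2+\omega)$. This gives $Q_*\le C_\sigma\omega^\tau$, uniformly in $c$. So a real-valued $f$ in any of the wells satisfies
\[
\|\partial_xf\|_{L^2}^{2(1-\tau)}\|f\|_{L^2}^{2\tau}\le\omega^{-\tau}\big(\|\partial_xf\|_{L^2}^2+\omega M(f)\big)=\omega^{-\tau}Q(f)\le C_\sigma .
\]
Take a small, nonzero, real-valued $\varphi\in C_c^\infty$. It belongs to $\Sigma$ by Theorem \ref{main}. By Theorem \ref{beyond}, so does a sum $f$ of $J$ sufficiently separated translates of $\varphi$. For this $f$ the left side above is proportional to $J$, and it exceeds $C_\sigma$ for large $J$.
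\end{proof}

\begin{proof}[Proof of Corollary \ref{osc}]
Take $\omega=c^2/4$, as in \cite{FHI17}. By scaling, $\mu_{c^2/4,c}=c^{1+1/\sigma}\mu_{1/4,1}$. On the other hand, $Q(e^{icx/2}\psi)=\|\partial_x\psi\|_{L^2}^2$ and $S(e^{icx/2}\psi)=O(c)$. For large $c$, Lemma \ref{well} and Theorem \ref{main}(1) apply.
\end{proof}

\appendix
\section{Regularity of bounded solutions}\label{app}

The gauge computation below is that of \cite[Section 4.1]{HO16}, where it is applied to $H^2$ solutions. We check that an $H^1$ bound suffices.

\begin{lemma}\label{regular}
Every $R$-solution on a compact interval $I$ belongs to $C(I;H^1)\cap L^4(I;W^{1,\infty})$.
\end{lemma}

\begin{proof}
Put $\theta:=\frac12\int_{-\infty}^xb\,dy\in C(I;L^\infty)$. Since $u\in L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$, mollification in $x$ justifies $\partial_tb=2\sigma\rho^{\sigma-1}\re(\overline u\,\partial_tu)$. Using the equation and integrating by parts, we get
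\[
\partial_t\theta=-\sigma\rho^{\sigma-1}j-\frac{b^2}4+W,\qquad W:=\sigma\int_{-\infty}^xj\,\partial_y(\rho^{\sigma-1})\,dy\in L^\infty_{t,x}.
\]
Thus $\chi e^{i\theta}\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$ for every test function $\chi$. We may therefore test against it the equation for $\partial_xu\in L^\infty_tL^2\cap W^{1,\infty}_tH^{-2}$. For $z:=e^{i\theta}\partial_xu$ this gives
\[
(\partial_t-i\partial_x^2)z=\Big(-\frac12\partial_xb-i\sigma\rho^{\sigma-1}j\Big)z+iWz .
\]
The first term on the right lies in $L^\infty_tL^1_x$, and the second in $L^\infty_tL^2_x$. Duhamel's formula in $H^{-1}$ and the Strichartz estimates give $z\in C(I;L^2)\cap L^4(I;L^\infty)$. The same is then true of $\partial_xu=e^{-i\theta}z$.
\end{proof}

\end{document}
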